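# Markovian alpha-diversity processes and Gibbs-type diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that in a large population with Gibbs-type equilibrium the rescaled number of types, or α-diversity, evolves as a one-dimensional diffusion. This paper determines when this is true, for Moran-type particle processes whose turnover rate is an arbitrary nondecreasing function of type abundance. The diversity has a nondegenerate Markov scaling limit if and only if an explicit sum, which measures the remaining lifetime of a type, varies slowly. The limit is then a square-root diffusion which depends on the equilibrium but not on the rates. The criterion fails for the particle process for which the proposal was made, so that its diversity has no such limit on any time scale. In a critical window, diversity and frequencies converge jointly to a new reversible diffusion, in which Wright–Fisher frequencies coexist with a non-Markovian diversity carrying square-root noise.

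## 1. Introduction

A sample of size $n$ from a Gibbs-type random probability measure with index $0<\alpha<1$ contains $K_n\sim Sn^\alpha$ distinct types. The random constant $S$ is the α-diversity of Pitman (2003), and its law determines the model [Gnedin and Pitman (2006)]. The class contains the two-parameter Poisson–Dirichlet, normalized inverse-Gaussian and normalized generalized gamma models; see De Blasi et al. (2015) for their role in Bayesian nonparametrics.

In the two-parameter case the dynamics of the frequencies are described by the diffusion of Petrov (2009) on
$$\overline\nabla_\infty=\Big\{z: z_1\ge z_2\ge\cdots\ge0,\ \sum_i z_i\le1\Big\}.$$
It extends the model of Ethier and Kurtz (1981); see also Feng and Sun (2010, 2026). To go beyond this family, Ruggiero, Walker and Favaro (2013) let the diversity itself be a diffusion. They considered the particle process in which one individual at a time is resampled from the normalized inverse-Gaussian predictive distribution. They argued that after $n^{3/2}t$ updates $K_n/\sqrt n$ approaches the solution of
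$$dS_t=(\beta/S_t)\,dt+\sqrt{S_t}\,dB_t,\tag{1.1}$$
and they coupled $S_t$ to the frequencies in an operator with second order part
$$\frac12 s\frac{\partial^2}{\partial s^2}+\frac12\sum_{i,j}z_i(\delta_{ij}-z_j)\frac{\partial^2}{\partial z_i\partial z_j}.\tag{1.2}$$
Related diffusions appear in Ruggiero (2014) and Ruggiero and Sordello (2018).

These derivations replace the number of singleton types by $\alpha K_n$. The error is of order $n^{\alpha/2}$, whereas the terms that form the drift are of order one. Moreover, (1.1) has no stationary law, although the particle process has one. In a different direction, Forman et al. (2021, 2023) showed that the diversity of Petrov's diffusion is continuous, by relating it to local times of a stable process. Such local times are not Markov in the space variable [Eisenbaum and Kaspi (1993), Xu (2021)]. This leaves open whether the diversity of a population in Gibbs-type equilibrium can be a diffusion at all, and if so when, and which one.

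We answer these questions for the following class of models. Every individual is resampled from the predictive distribution as above, but a move between types with $i$ and $j$ other representatives has its rate multiplied by $r_n(i\wedge j)$. Here $r_n$ is any positive nondecreasing sequence. The equilibrium does not depend on $r_n$, and $r_n\equiv1$ gives the original particle process. Put
$$q_j=\frac{(1-\alpha)_j}{j!},\qquad R_n(m)=\sum_{j=0}^{m-1}\frac{q_j}{r_n(j)},\qquad \tau_n=n^\alpha R_n(n),\tag{1.3}$$
where $(a)_j$ is the rising factorial. Our main result, Theorem 4.1, states that $K_n/n^\alpha$ has a nondegenerate Markov limit on some time scale **if and only if**
$$R_n(\lfloor\delta n\rfloor)/R_n(n)\longrightarrow1\qquad\text{for every }\delta\in(0,1).\tag{1.4}$$
The time scale is then $\tau_n$, and the limit does not depend on $r_n$. If $\rho$ is the equilibrium density of $S$, the limit is the stationary solution of
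$$dS_t=\alpha\Big(1+S_t\frac{\rho'(S_t)}{\rho(S_t)}\Big)dt+\sqrt{2\alpha S_t}\,dB_t.\tag{1.5}$$
In the normalized inverse-Gaussian case this reads
$$dS_t=\Big(\frac12+\frac{\beta^2}{S_t^2}-\frac{S_t^2}{4}\Big)dt+\sqrt{S_t}\,dB_t.\tag{1.6}$$

Condition (1.4) fails for $r_n\equiv1$, so the diversity limit stated in Theorem 6.1 of Ruggiero, Walker and Favaro (2013) does not hold for their particle process. Their picture is nevertheless realized by nearby models. Suppose that only the creation and the loss of types are slowed down, by a factor $\varepsilon_n$. Then (1.4) holds exactly when $\varepsilon_n\ll n^{\alpha-1}$. When $\varepsilon_n$ is of order $n^{\alpha-1}$, diversity and frequencies move on the same time scale. Theorem 5.1 shows that they converge jointly to a reversible diffusion, whose second order part is (1.2) for a suitable constant in $\varepsilon_n$.

Two earlier lines of work suggest results of this kind. For branching processes, where types evolve independently, finite variance of the lifetimes separates Feller diffusion limits from non-Markovian ones [Lambert, Simatos and Zwart (2013), Lambert and Simatos (2015)]. A critical window for a slowed transition is familiar from exclusion processes [Franco, Gonçalves and Neumann (2013)]. Here the fixed population size and the Gibbs weights make all types interact. We use the variational convergence of Mosco (1994) and calculus on Poisson space in the spirit of Albeverio, Kondratiev and Röckner (1998). The main step shows that moves of single individuals approximate arbitrary local vector fields on the jumps of a stable subordinator, including those which change the diversity.

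All processes are started in equilibrium. When (1.4) fails outside the critical window, we prove tightness, the failure of the Markov property and a formula for the small-time variance, but we do not identify the limit.

Section 2 defines the models. Section 3 proves the required estimates for Gibbs-type partitions. Section 4 establishes the criterion, and Section 5 treats the critical window. A lemma on Poisson space is proved in the Appendix.

## 2. Preliminaries

The following facts can be found in Pitman (2003, 2006). Under $\mathbb P^0$, let $J_1>J_2>\cdots$ be the atoms of a Poisson process $J$ on $(0,\infty)$ with intensity $\nu(dx)=\alpha x^{-1-\alpha}dx/\Gamma(1-\alpha)$. Set
$$T=\sum_iJ_i,\qquad Z_i=J_i/T,\qquad S=T^{-\alpha}.$$
Given $Z=(Z_i)$, individuals $1,2,\dots$ receive independent types with law $Z$. Let $\Pi_n$ be the partition of the first $n$ individuals by type, $K_n$ its number of blocks, and $Z^{(n)}$ its ranked relative frequencies. Almost surely $Z^{(n)}\to Z$ and
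$$S=\lim_{n\to\infty} K_n/n^\alpha=\lim_{x\downarrow0}\Gamma(1-\alpha)x^\alpha\,\#\{i:Z_i>x\}.$$
In particular $Z$ determines $S$ and $J$. The density $\rho^0$ of $S$ is smooth, positive and bounded, and has moments of all orders greater than $-1$. Write $\mathrm{PD}(\alpha|s)$ for the law of $Z$ given $S=s$. The Gibbs-type models of index $\alpha$ are the mixtures of these laws.

We work under the probability $\mathbb P=h(S)\mathbb P^0$ and put $\rho=h\rho^0$. Throughout, $h$ is continuous and positive on $(0,\infty)$, and
$$h(s)\le C(s^{a_1}+s^{-a_2})\qquad\text{for some }a_1\ge0,\ 0\le a_2<1.\tag{2.1}$$
This covers every two-parameter model with $\theta>-\alpha$, where $h(s)\propto s^{\theta/\alpha}$. It also covers the normalized generalized gamma models, where $h(s)=\exp\{\beta-(\beta/s)^{1/\alpha}\}$; the normalized inverse-Gaussian case is $\alpha=1/2$. By (2.1) and Hölder's inequality, a variable with all moments under $\mathbb P^0$ has all moments under $\mathbb P$.

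The density of $\mathbb P$ with respect to $\mathbb P^0$ on $\sigma(\Pi_n)$ is $h_n(K_n)$, where $h_n(k)=\mathbb E^0[h(S)|K_n=k]$. Let $\sigma$ be a partition of $n-1$ individuals into $k$ blocks. The letter $b$ ranges over its blocks and the empty block $\emptyset$, and $\sigma+b$ is obtained by adding one individual to $b$. The predictive probabilities under $\mathbb P^0$ and $\mathbb P$ are
$$p^0_b=\frac{|b|-\alpha}{n-1}\quad(b\ne\emptyset),\qquad p^0_\emptyset=\frac{\alpha k}{n-1},\qquad p_b=p^0_b\,\frac{h_n(k+1_{\{b=\emptyset\}})}{h_{n-1}(k)}.\tag{2.2}$$
Inside expectations, $\sigma$ stands for $\Pi_{n-1}$.

**Lemma 2.1.** *If $k/n^\alpha\to s\in(0,\infty)$, then $h_n(k)\to h(s)$.*

*Proof.* Tilting $\mathbb P^0$ by $S^a$, $a>-1$, gives the two-parameter model with $\theta=a\alpha$. Comparing the two partition probability functions yields
$$\mathbb E^0[S^a|K_n=k]=\frac{\Gamma(n)\Gamma(k+a)}{\Gamma(k)\Gamma(n+a\alpha)}\longrightarrow s^a.$$
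So the conditional law of $S$ concentrates at $s$, and (2.1) gives uniform integrability. ∎

Fix $0<r_n(0)\le\cdots\le r_n(n)$. The particle process is the following Markov chain on partitions of $n$ individuals. Consider an individual, and let $\sigma$ be the partition of the others, so that the current state is $\sigma+b$. This individual moves to $b'$ at rate $p_{b'}(\sigma)\,r_n(|b|\wedge|b'|)$. The law of $\Pi_n$ is reversible, and we always start from it. The block sizes form a Markov chain, with generator $L_n$ and Dirichlet form
$$\mathcal E_n(u)=\frac n2\,\mathbb E\sum_{b,b'}p_bp_{b'}\,r_n(|b|\wedge|b'|)\big(u(\sigma+b)-u(\sigma+b')\big)^2.\tag{2.3}$$
We write $K_n(t)$ and $Z^{(n)}(t)$ for the number of types and the frequencies at time $t$. When $r_n\equiv1$, a unit of time corresponds to $n$ updates.

From now on we drop the subscript from $r_n$ and $R_n$, and we omit integer parts. Constants $c,C$ never depend on $n$ or $r$. The sequence $q_j$ decreases, $q_j\asymp(j+1)^{-\alpha}$, and
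$$(1-\alpha)\sum_{j\le i}q_j=(i+1-\alpha)q_i.\tag{2.4}$$
Since $r$ is nondecreasing, for $1\le m\le n$, fixed $\delta\in(0,1)$ and large $n$,
$$\frac{R(m)}{R(n)}\ge c\Big(\frac mn\Big)^{1-\alpha},\qquad c\,\{R(n)-R(\delta n)\}\le\frac{n^{1-\alpha}}{r(\delta n)}\le C_\delta\{R(\delta n)-R(\delta n/2)\}.\tag{2.5}$$

Functions of the block sizes of $\Pi_n$ are regarded as elements of $L^2(\mathbb P)$, and $\mathsf E_n$ denotes the projection onto them. A sequence $(u_n)$ of such functions is called *admissible* if it is uniformly bounded. For admissible sequences, weak convergence $u_n\rightharpoonup u$ means the same under $\mathbb P$ and $\mathbb P^0$. The limit is invariant under finite permutations of the individuals, so it is a function of $Z$ by the Hewitt–Savage law.

We recall the form of Mosco's theorem that we need.

**Lemma 2.2.** *Let $H$ be a closed subspace of $L^2(\mathbb P)$, with projection $P_H$. Let $\mathcal E$ be a closed densely defined form on $H$, with semigroup $\mathcal T_t$, and set $\mathcal E=\infty$ off its domain. Assume that:*

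*(i) $\mathcal E(u)\le\liminf t_n\mathcal E_n(u_n)$ whenever $u_n\rightharpoonup u$ is admissible, also along subsequences;*

*(ii) every $F$ in a core of $\mathcal E$ is the $L^2$ limit of functions $F_n$ of the block sizes with $\limsup t_n\mathcal E_n(F_n)\le\mathcal E(F)$.*

*Then $e^{t\,t_nL_n}\mathsf E_n\to\mathcal T_tP_H$ strongly for every $t>0$.*

*Proof.* Let $G_n=(1-t_nL_n)^{-1}\mathsf E_n$, and let $f$ be bounded. The sequence $u_n=G_nf$ is admissible, and $u_n$ minimizes $t_n\mathcal E_n(v)+\|v-f\|^2$. By (i) and (ii), every weak limit point is the minimizer $Gf$ of $\mathcal E(v)+\|v-f\|^2$, and $\|u_n-f\|\to\|Gf-f\|$. Hence the self-adjoint contractions $G_n$ converge strongly to $G$. Apply to them the continuous function $x\mapsto e^{-t(1/x-1)}$ on $[0,1]$. ∎

## 3. Some results on Gibbs-type partitions

We first show that the diversity can be read off from the types of any abundance $o(n)$. Let $N_j$ be the number of blocks of $\Pi_n$ with more than $j$ elements. Norms $\|\cdot\|_\ell$ may be taken under either $\mathbb P$ or $\mathbb P^0$.

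**Proposition 3.1.** *For $0\le j<n$ and $\ell<\infty$,*
$$\Big\|\frac{N_j}{q_jn^\alpha}-S\Big\|_\ell\le C_\ell\Big(\frac{j+1}n\Big)^{\alpha/3}.$$

*Proof.* We have $\#\{i:Z_i>x\}=\mathcal N(Sx^{-\alpha}/\Gamma(1-\alpha))$, where $\mathcal N$ is a unit Poisson process under $\mathbb P^0$. By Doob's inequality on dyadic intervals, $\sup_t|\mathcal N(t)-t|/(1+t)^{2/3}$ has all moments. Thus, for a variable $\xi$ with all moments,
$$\big|\#\{i:Z_i>x\}-Sx^{-\alpha}/\Gamma(1-\alpha)\big|\le\xi x^{-2\alpha/3},\qquad 0<x\le1.$$
Let $B$ be an independent $\mathrm{Beta}(j+1,n-j)$ variable. Then $\mathbb E[N_j|Z]=\mathbb E[\#\{i:Z_i>B\}|Z]$, and
$$\mathbb EB^{-a}=\frac{\Gamma(j+1-a)\,n!}{j!\,\Gamma(n+1-a)},\qquad a<1.$$
With $y=q_jn^\alpha\asymp(n/(j+1))^\alpha$, this gives $|\mathbb E[N_j|Z]-Sy|\le C(\xi+S)y^{2/3}$.

Given $Z$, the variable $N_j$ is a sum of negatively associated indicators, so Bernstein's inequality applies [Dubhashi and Ranjan (1998)]. Its centered conditional $\ell$-norm is therefore at most $C_\ell(1+\mathbb E[N_j|Z])^{1/2}$. Divide by $y$. ∎

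For $1\le m\le n/2$ define $\gamma_m(j)=1_{\{j<m\}}/r(j)$ and
$$Y_m=\frac1{n^\alpha R(m)}\sum_j\gamma_m(j)N_j,\qquad A_m=\frac{n^{1-\alpha}}{R(m)}\sum_bp_b\gamma_m(|b|).$$
Define $A_m^0$ in the same way with $p^0_b$. The statistic $Y_m$ is an estimate of the diversity which gives more weight to the abundances at which the dynamics are slow, and $Y_1=K_n/n^\alpha$. Since $\gamma_m$ is nonincreasing,
$$Y_m(\sigma+b)-Y_m(\sigma+b')=\frac{\gamma_m(|b|)-\gamma_m(|b'|)}{n^\alpha R(m)},\qquad r(i\wedge j)\big(\gamma_m(i)-\gamma_m(j)\big)^2\le\gamma_m(i)+\gamma_m(j).\tag{3.1}$$
The jumps of $Y_m$ are at most $n^{-\alpha}$, because $R(m)\ge1/r(0)$.

**Proposition 3.2.** *For $\ell<\infty$,*
$$\|Y_m-S\|_\ell+\|A^0_m-\alpha S\|_\ell\le C_\ell(m/n)^{\alpha/3},\qquad \mathbb E A_m^\ell\le C_\ell.$$
*If $m=o(n)$, then $A_m\to\alpha S$ in $L^1(\mathbb P)$ and $\sum_{|b|<m}p_b\to0$ in probability. The latter also holds for $p^0_b$.*

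*Proof.* The variable $Y_m$ is a convex combination of the $N_j/(q_jn^\alpha)$, $j<m$, so Proposition 3.1 applies. Next, with $N_j$ computed from $\sigma$,
$$(n-1)\sum_{|b|\le i}p^0_b=\sum_{j<i}N_j-(i-\alpha)N_i.$$
Replace each $N_j$ by $Sn^\alpha q_j$. By (2.4) the right side becomes $\alpha Sn^\alpha\sum_{j\le i}q_j$. For $i<m$, the error has norm at most $C_\ell(m/n)^{\alpha/3}n^\alpha\sum_{j\le i}q_j$. The bound for $A_m^0$ follows, since $\gamma_m$ is a nonnegative combination of the functions $1_{\{j\le i\}}$, $i<m$.

For $b\ne\emptyset$ we have $p_b\le p_b^0/(1-\alpha)$. To bound $A_m$ it thus suffices to show $\mathbb Ep_\emptyset^\ell\le C_\ell n^{(\alpha-1)\ell}$ for integer $\ell$. The variable $p_\emptyset$ is the conditional expectation of the total frequency $U$ of the types absent from $\sigma$. Now $\mathbb EU^\ell$ is at most the probability that individuals $n,\dots,n+\ell-1$ all lie in blocks of $\Pi_{n+\ell-1}$ of size at most $\ell$. By exchangeability this is at most $\mathbb E(\ell K_{n+\ell-1}/n)^\ell$, which has the required order.

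Finally, $A_m/A_m^0\to1$ in probability by Lemma 2.1. The last assertion is obtained by taking $r\equiv1$. ∎

We turn to integration by parts. Let $\mathscr C$ be the algebra of functions
$$F(s,z)=f\Big(s,\sum_i\phi_1(s,z_i),\dots,\sum_i\phi_d(s,z_i)\Big),\qquad f\in C_c^\infty((0,\infty)\times\mathbb R^d),\quad\phi_l\in C_c^\infty((0,\infty)^2).$$
The sums have a bounded number of nonzero terms. Evaluated at $(S,Z)$, such an $F$ is a smooth function of $J$, and
$$T\frac{\partial F}{\partial J_i}=\partial_{z_i}F-\sum_jz_j\partial_{z_j}F-\alpha s\,\partial_sF.\tag{3.2}$$
The algebra contains $\chi(T)\Phi(\langle\phi_1,J\rangle,\dots,\langle\phi_d,J\rangle)$ for smooth $\Phi$ and $\chi,\phi_l\in C_c^\infty(0,\infty)$, where $\langle\phi,J\rangle=\sum_i\phi(J_i)$.

A *field* is a family $V_i=\sum_{l\le d}F_l(s,z)\phi_l(s,z_i)$ with $F_l\in\mathscr C$ and $\phi_l\in C_c^\infty((0,\infty)^2)$. At $(S,Z)$ we put
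$$\bar V=\sum_iZ_iV_i,\qquad\operatorname{var}(V)=\sum_iZ_i(V_i-\bar V)^2,\qquad\operatorname{div}V=\sum_i\Big(J_i\frac{\partial V_i}{\partial J_i}-\alpha V_i\Big).$$
For a partition $\sigma$ of $n-1$ individuals into $k$ blocks, let $V_b(\sigma)$ be the field evaluated at $s=k/n^\alpha$ and $z=(|b|/n)_b$, with $V_\emptyset=0$. Let $\bar V(\sigma)=\sum_bp^0_bV_b(\sigma)$ and
$$I_n(V,u)=n\,\mathbb E^0\sum_bp_b^0\big(V_b(\sigma)-\bar V(\sigma)\big)u(\sigma+b).$$

**Proposition 3.3.** *If $u_n\rightharpoonup u$ is admissible, then $I_n(V,u_n)\to-\mathbb E^0[u\operatorname{div}V]$.*

*Proof.* By exchangeability $I_n(V,u_n)=\mathbb E^0[u_nD_n]$, where
$$D_n=\sum_{c}|c|\big(V_{c}(\pi_c)-\bar V(\pi_c)\big).$$
Here $c$ ranges over the blocks of $\Pi_n$, and $\pi_c$ is $\Pi_n$ with one element of $c$ removed. The variable $D_n$ vanishes unless $s=K_n/n^\alpha$ lies in a fixed compact set.

Put $z_c=|c|/n$ and $W_n(s,z)=\sum_c(z_c-\alpha/n)V_c$, so that $\bar V(\pi_c)$ is the value of $\frac n{n-1}W_n$ at $\pi_c$. Removing an element of a nonsingleton block lowers $z_c$ by $1/n$, which matters for a bounded number of blocks. Removing one of the $M_1$ singletons lowers $s$ by $n^{-\alpha}$. Since $M_1\le Cn^\alpha$, Taylor's formula gives, with uniform errors,
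$$D_n=\sum_c|c|V_c-\sum_cz_c\partial_{z_c}V_c-\frac n{n-1}\Big(nW_n-\sum_cz_c\partial_{z_c}W_n-\frac{M_1}{n^\alpha}\partial_sW_n\Big)+o(1).$$
We have $nW_n=\sum_c|c|V_c-\alpha\sum_cV_c$. Also $M_1/n^\alpha=(N_0-N_1)/n^\alpha\to\alpha S$ in probability. So $D_n$ is bounded and converges in probability to
$$\alpha\sum_iV_i-\sum_iz_i\partial_{z_i}V_i-W+\Big(\sum_iz_i\partial_{z_i}+\alpha s\partial_s\Big)W,\qquad W=\sum_iz_iV_i.$$
By (3.2), this is $-\operatorname{div}V$. ∎

The quantity $I_n$ does not involve the rates. They enter through the following bound.

**Proposition 3.4.** *Let $m=m_n=o(n)$ and let $V$ be a field. Uniformly in $u$,*
$$I_n(V,u)^2\le\mathcal E_n(u)\Big\{n^\alpha R(m)\Big(\mathbb E^0\frac{\alpha S\bar V^2}{h(S)}+o(1)\Big)+\frac n{r(m)}\Big(\mathbb E^0\frac{\operatorname{var}(V)}{h(S)}+o(1)\Big)\Big\}.$$

*Proof.* By (2.2) and Lemma 2.1, uniformly for $s=k/n^\alpha$ in compact subsets of $(0,\infty)$,
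$$h_{n-1}(k)\,p_bp_{b'}=(1+o(1))\,h(s)\,p^0_bp^0_{b'}.\tag{3.3}$$
Fix $\sigma$ and write $u_b=u(\sigma+b)$. Let $\mathcal B$ be the set of blocks of size at least $m$, let $p_{\mathcal B}$ be its $p^0$-mass, and let $\bar u$ be the $p^0$-average of $u_b$ over $\mathcal B$. For large $n$ we have $V_b=0$ off $\mathcal B$, so we may assume that $\mathcal B$ is nonempty. By Jensen's inequality,
$$\frac12\sum_{b,b'}p^0_bp^0_{b'}r(|b|\wedge|b'|)(u_b-u_{b'})^2\ge p_{\mathcal B}\sum_bp_b^0\,r(|b|\wedge m)(u_b-\bar u)^2.$$
In $I_n$ we may replace $u_b$ by $u_b-\bar u$. By the Cauchy–Schwarz inequality, $I_n^2$ is at most $(1+o(1))\mathcal E_n(u)$ times
$$\mathbb E^0\Big[\frac1{h(s)p_{\mathcal B}}\Big\{n^\alpha R(m)A^0_m\bar V(\sigma)^2+\frac n{r(m)}\sum_{b\in\mathcal B}p^0_b\big(V_b-\bar V(\sigma)\big)^2\Big\}\Big].$$
Both $\bar V(\sigma)^2$ and the last sum are at most $Cp_{\mathcal B}$. By Proposition 3.2, $p_{\mathcal B}\to1$ in probability and $A_m^0\to\alpha S$ in $L^1$. The result follows. ∎

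Let $u\in L^2(\mathbb P)$ be a function of $J$. We say that $u$ has *gradient* $\zeta=(\zeta_i)$ if $\sum_iJ_i\zeta_i^2$ is integrable over every compact range of $S$, and
$$-\mathbb E^0[u\operatorname{div}V]=\mathbb E^0\sum_iJ_iV_i\zeta_i\qquad\text{for all fields }V.\tag{3.4}$$
By Mecke's formula, $F\in\mathscr C$ has gradient $(\partial F/\partial J_i)$. The next lemma is proved in the Appendix.

**Lemma 3.1.** *Let $u$ be bounded, with gradient $\zeta$.*

*(a) The gradient is unique, and the product rule holds for $\chi(S)u$, $\chi\in C_c^\infty(0,\infty)$.*

*(b) If all the $\zeta_i$ coincide, then $u$ is a function of $S$.*

*(c) If $u$ vanishes outside a compact range of $S$, there are $F_l\in\mathscr C$, vanishing outside a common compact range, such that*
$$\mathbb E^0\Big[(F_l-u)^2+\sum_iJ_i(\partial F_l/\partial J_i-\zeta_i)^2\Big]\to0.$$

## 4. Alpha-diversity processes

Define
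$$\mathcal D(u)=\alpha\int_0^\infty s\,u'(s)^2\rho(s)\,ds$$
on the locally absolutely continuous $u\in L^2(\rho)$ for which the integral is finite. The class $\mathscr G$ of smooth functions with derivative compactly supported in $(0,\infty)$ is a core, by truncation and mollification. This is the Dirichlet form of a one-dimensional diffusion with stationary density $\rho$. For continuously differentiable $h$ it is the diffusion (1.5), reflected at $0$ if that point is accessible. We call it the *α-diversity diffusion* of $\rho$.

**Theorem 4.1.** *For any rates $r_n$, the following are equivalent.*

*(i) Condition (1.4) holds.*

*(ii) For some $t_n>0$, the finite-dimensional distributions of $K_n(t_n\cdot)/n^\alpha$ converge to those of a Markov process which is continuous in probability and not constant in time.*

*In this case $t_n/\tau_n$ converges to a positive finite constant, and $K_n(\tau_n\cdot)/n^\alpha$ converges in the Skorohod topology to the stationary α-diversity diffusion $(S_t)$. Jointly with this, the frequencies $Z^{(n)}(\tau_nt)$ at finitely many distinct times $t$ converge to variables which, given $(S_t)$, are independent with laws $\mathrm{PD}(\alpha|S_t)$.*

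We prepare the proof with two propositions that hold for all rates.

**Proposition 4.1.** *The processes $K_n(\tau_n\cdot)/n^\alpha$ are tight, and their limit points have continuous paths.*

*Proof.* Let $\Gamma_m$ be the sum, over all possible moves, of the rate times the squared increment of $Y_m$. Let $\sigma_i$ be the current partition with individual $i$ removed. By (3.1), and since $j\gamma_m(j-1)\le\sum_{i<j}\gamma_m(i)$,
$$\Gamma_m\le\frac1{n^\alpha R(m)}\Big(Y_m+\frac1n\sum_{i=1}^nA_m(\sigma_i)\Big).$$
Thus $\|\tau_n\Gamma_m\|_\ell\le C_\ell(n/m)^{1-\alpha}$, by Proposition 3.2 and (2.5).

By reversibility, an increment of $Y_m$ is half the difference of a forward and a backward martingale increment [Lyons and Zheng (1988)]. The brackets of both are time integrals of $\Gamma_m$, and their jumps are at most $n^{-\alpha}$. Burkholder's inequality and Proposition 3.2 give, for $\ell\ge2$,
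$$n^{-\alpha}\|K_n(\tau_nt)-K_n(0)\|_\ell\le C_\ell\big\{(m/n)^{\alpha/3}+t^{1/2}(n/m)^{(1-\alpha)/2}+n^{-\alpha}\big\}.$$
For $n^{-2}\le t\le1/16$, take $m=\lceil n\sqrt t\rceil$. The bound is then $C_\ell t^{\alpha/6}$. Kolmogorov's criterion gives tightness of the linear interpolations on the grid of mesh $n^{-2}$.

In rescaled time, $K_n$ jumps at rate at most $nr(0)\tau_n\le Cn^2$. So on a bounded time interval, with probability tending to one, no cell of the grid contains more than $C\log n$ jumps. These are negligible after division by $n^\alpha$. ∎

Every subsequence has a further subsequence along which $R(\delta n)/R(n)$ converges for all rational $\delta\in(0,1)$. Along such a subsequence define
$$w=\lim_{\delta\downarrow0}\lim_{n\to\infty}\frac{R(\delta n)}{R(n)}\in[0,1].\tag{4.1}$$
Condition (1.4) says that $w=1$ always. A diagonal argument provides $m_n=o(n)$ with $R(m_n)/R(n)\to w$.

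**Proposition 4.2.** *(a) Suppose that $u_n\rightharpoonup u(S)$ is admissible, along a subsequence on which $w$ is defined, and that $e=\liminf\tau_n\mathcal E_n(u_n)<\infty$. Then $\mathcal D(u)\le we$.*

*(b) If $g\in\mathscr G$ and $m=o(n)$, then $g(Y_m)\to g(S)$ in $L^2$, and*
$$\limsup n^\alpha R(m)\,\mathcal E_n(g(Y_m))\le\mathcal D(g).$$

*Proof.* (b) By (2.3) and (3.1), $n^\alpha R(m)\mathcal E_n(g(Y_m))\le\mathbb E[A_m\sup g'^2]$, where the supremum is over an interval of radius $n^{-\alpha}$ around $Y_m$. Apply Proposition 3.2.

(a) Fix $\psi\in C_c^\infty(0,\infty)$ and a small rational $\delta$. Choose $\phi\in C_c^\infty(0,2)$ with $0\le\phi\le1$ and $\phi=1$ on $[\delta,1]$. Let $f_T$ be the density of $T$ under $\mathbb P^0$, and put $t=s^{-1/\alpha}$. By Mecke's formula,
$$\mu_\phi(s):=\mathbb E^0\Big[\sum_iZ_i\phi(Z_i)\,\Big|\,S=s\Big]=\frac1{tf_T(t)}\int_0^tx\,\phi(x/t)f_T(t-x)\,\nu(dx).$$
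This function is smooth and positive. By Dini's theorem it tends to one locally uniformly as $\delta\to0$.

Consider the field $V_i=\chi(s)\phi(z_i)$ with $\chi=\psi/\mu_\phi$. For $v\in C_c^\infty(0,\infty)$, (3.2) and (3.4) give
$$-\mathbb E^0[v(S)\operatorname{div}V]=-\mathbb E^0[\alpha Sv'(S)\psi(S)]=\int v\,(\alpha s\psi\rho^0)'\,ds.$$
The equality of the outer terms extends to bounded measurable $v$, in particular to $u$.

On the other hand, with $\phi_b=\phi(|b|/n)$,
$$I_n(V,u_n)=\frac n2\,\mathbb E^0\Big[\chi\sum_{b,b'}p^0_bp^0_{b'}(\phi_b-\phi_{b'})\big(u_n(\sigma+b)-u_n(\sigma+b')\big)\Big].$$
For $m=\lceil\delta n\rceil$ we have $(\phi_b-\phi_{b'})^2/r(|b|\wedge|b'|)\le\gamma_m(|b|)+\gamma_m(|b'|)$. The Cauchy–Schwarz inequality and (3.3) yield
$$I_n(V,u_n)^2\le(1+o(1))\,\mathcal E_n(u_n)\,n^\alpha R(m)\,\mathbb E^0[\chi^2A_m^0/h].$$
Let $n\to\infty$ and then $\delta\to0$. Propositions 3.2 and 3.3 give
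$$\Big(\int u\,(\alpha s\psi\rho^0)'\,ds\Big)^2\le we\int\alpha s\psi^2\frac{\rho^0}h\,ds.$$
Since $\psi$ is arbitrary, $u$ is locally absolutely continuous and $\mathcal D(u)\le we$. ∎

*Proof of Theorem 4.1.* Assume (i). By (2.5) and a diagonal argument, choose $m_n=o(n)$ with $R(m_n)\sim R(n)$ and $n/r(m_n)=o(\tau_n)$. We verify Lemma 2.2 for the time scale $\tau_n$, with $H$ the space of functions of $S$ and $\mathcal E=\mathcal D$. Its second hypothesis is Proposition 4.2(b).

For the first, let $u_n\rightharpoonup u$ be admissible, with $\tau_n\mathcal E_n(u_n)\to e<\infty$. By Propositions 3.3 and 3.4,
$$\big(\mathbb E^0[u\operatorname{div}V]\big)^2\le e\,\mathbb E^0[\alpha S\bar V^2/h(S)]$$
for all fields $V$. The Riesz theorem gives a function $\xi$ of $J$ with $\mathbb E[\xi^2/S]<\infty$ and $-\mathbb E^0[u\operatorname{div}V]=\mathbb E^0[\xi\bar V]$. Thus $u$ has gradient $\zeta_i=\xi/T$ for all $i$. By Lemma 3.1(b), $u$ is a function of $S$, and Proposition 4.2(a) gives $\mathcal D(u)\le e$.

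The semigroups therefore converge strongly to $\mathcal T_t\,\mathbb E[\,\cdot\,|S]$, where $\mathcal T_t$ is the semigroup of $\mathcal D$. Since $(K_n/n^\alpha,Z^{(n)})\to(S,Z)$ almost surely, iterating this convergence gives the stated joint finite-dimensional limits. Proposition 4.1 gives convergence in the Skorohod topology. In particular, (ii) holds.

Conversely, assume (ii). The limit is stationary and reversible, so it has a strongly continuous symmetric semigroup $\mathcal T_t$ on $L^2(\rho)$. Let $f$ be bounded and continuous, and put $f_n=f(K_n/n^\alpha)$ and $\mathcal T^n_t=e^{t\,t_nL_n}$. By assumption, $\langle\mathcal T_t^nf_n,g(S)\rangle\to\langle\mathcal T_tf,g\rangle$ for bounded continuous $g$, and hence for all $g\in L^2(\rho)$. The Markov property gives also
$$\|\mathcal T_t^nf_n\|^2=\langle f_n,\mathcal T^n_{2t}f_n\rangle\longrightarrow\langle f,\mathcal T_{2t}f\rangle=\|\mathcal T_tf\|^2.$$
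Hence $\mathcal T^n_tf_n\to(\mathcal T_tf)(S)$ strongly. It follows that
$$u_n=(1-t_nL_n)^{-1}f_n\longrightarrow u(S),\qquad u=\int_0^\infty e^{-t}\mathcal T_tf\,dt.$$
The sequence $u_n$ is admissible, and $t_n\mathcal E_n(u_n)$ is bounded.

Take any subsequence along which $w$ is defined and $t_n/\tau_n\to\lambda\in[0,\infty]$. If $\lambda=0$, the limit is constant in time by Proposition 4.1. If $\lambda=\infty$, or if $\lambda>0$ and $w=0$, then Proposition 4.2(a) shows that $u$ is constant for every $f$. This is impossible, since the resolvent of a strongly continuous semigroup has dense range. So $0<\lambda<\infty$ and $w>0$.

Suppose that $w<1$. By (2.5), there is $\delta>0$ such that $t_nr(\delta n)/n$ is bounded along the subsequence. Let $F(z)$ be a polynomial in finitely many sums $\sum_i\phi(z_i)$ with $\phi\in C_c^\infty(0,\delta)$, and put $F_n=F(Z^{(n)})$. A move changes $F_n$ by $O(1/n)$, and only if one of the two blocks is smaller than $\delta n$. Therefore $t_n\mathcal E_n(F_n)\le C_F$.

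Choose $m=o(n)$ with $R(m)/R(n)\to w$, and let $g\in\mathscr G$. The function $g(Y_m)$ changes only in moves involving a block smaller than $m$. These moves contribute at most $C_F\,\mathbb E\sum_{|b|<m}p_b\to0$ to $t_n\mathcal E_n(F_n)$. By the Cauchy–Schwarz inequality and Proposition 4.2(b), for real $\varepsilon$,
$$\limsup t_n\mathcal E_n\big(g(Y_m)+\varepsilon F_n\big)\le\frac\lambda w\mathcal D(g)+C_F\varepsilon^2.$$
Now $u_n$ minimizes $t_n\mathcal E_n(v)+\|v-f_n\|^2$. Together with Proposition 4.2(a), this gives
$$\frac\lambda w\mathcal D(u)+\|u-f\|^2\le\frac\lambda w\mathcal D(g)+C_F\varepsilon^2+\|g(S)+\varepsilon F(Z)-f(S)\|^2.$$
Let $g\to u$ in the form norm, and then let $\varepsilon\to0$ from both sides. We obtain
$$\mathbb E\big[(u(S)-f(S))F(Z)\big]=0.$$
The functions $F$ form an algebra which generates the σ-field of the frequencies smaller than $\delta$, and $S$ is measurable with respect to this σ-field. Hence $u=f$ for every $f$. So the limit is constant in time, a contradiction.

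Thus $w=1$ along every such subsequence, which is (i). By the first part, the limit in (ii) is $(S_{\lambda t})$. This determines $\lambda$, so $t_n/\tau_n$ converges. ∎

The next result shows that $\tau_n$ is the time scale of the diversity even when (1.4) fails, and it gives the meaning of $w$.

**Proposition 4.3.** *Let $(S_t)$ be a limit of $K_n(\tau_n\cdot)/n^\alpha$ along a subsequence on which $w$ is defined. For nonconstant $g\in\mathscr G$,*
$$\lim_{t\downarrow0}\frac1{2t}\,\mathbb E\big(g(S_t)-g(S_0)\big)^2=\frac{\mathcal D(g)}w\in(0,\infty].$$

*Proof.* Put $g_n=g(K_n/n^\alpha)$. The spectral measures $\mu_n$ of $g_n$ for $-\tau_nL_n$ converge weakly to a measure $\mu$ with Laplace transform $\mathbb E[g(S_0)g(S_t)]$. The limit in the statement equals $M=\int x\,d\mu$. For $l>0$,
$$\int\frac{lx}{l+x}\,d\mu_n=\min_v\big\{\tau_n\mathcal E_n(v)+l\|v-g_n\|^2\big\}.$$
If $w>0$, Proposition 4.2(b) gives $M\le\mathcal D(g)/w$. If $M<\infty$, take the minimizers along a diagonal sequence with $l\to\infty$. They are admissible and converge to $g(S)$, with $\limsup\tau_n\mathcal E_n\le M$. So $\mathcal D(g)\le wM$ by Proposition 4.2(a). ∎

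Condition (1.4) has a simple reading. For large $n$, the abundance $j$ of a rare type increases at rate about $(j-\alpha)r(j)$ and decreases at rate about $jr(j-1)$. A proportion $q_j$ of the types has abundance above $j$. For this birth and death chain, $R(\infty)/\alpha$ is the mean remaining lifetime of a uniformly chosen type. So (1.4) asks that macroscopic abundances make a negligible contribution to this lifetime. Three cases illustrate the result.

1. **The original process, $r\equiv1$.** Here $w=0$ and $\tau_n\asymp n$. The diversity does not move during $O(n^{1+\alpha})$ updates. It moves after order $n^2$ updates, and every limit is then non-Markovian, with infinite small-time variance rate.

2. **Slow creation and loss of types.** Let $r(0)=\varepsilon_n\le1$ and $r(j)=1$ for $j\ge1$. Then (1.4) holds if and only if $\varepsilon_nn^{1-\alpha}\to0$, and in that case $\tau_n\sim n^\alpha/\varepsilon_n$.

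3. **Power-law turnover, $r(j)=(j+1)^a$ with $a\ge0$.** Condition (1.4) holds if and only if $a\ge1-\alpha$. For $a>1-\alpha$ we have $\tau_n\sim R(\infty)n^\alpha$. At the threshold there is a logarithmic correction, $\tau_n\sim n^\alpha\log n/\Gamma(1-\alpha)$.

For the normalized inverse-Gaussian model, $\rho(s)\propto\exp\{-s^2/4-\beta^2/s^2\}$, which gives (1.6). The term $\beta^2/s^2$ in the drift is the second order term of the predictive weight found by Arbel and Favaro (2021). The remaining terms come from the number of singletons, whose conditional mean given $K_n=k\sim s\sqrt n$ is
$$\frac{n(k-1)}{2n-k-1}=\frac k2-\frac12+\frac{s^2}4+o(1).$$

## 5. Gibbs-type diffusions in the critical window

We now assume that macroscopic types evolve as in the original process, while the delay caused by rare types is critical:
$$r_n(\lfloor xn\rfloor)\to1\quad(0<x\le1),\qquad n^{\alpha-1}\sum_{j<n}q_j\Big(\frac1{r_n(j)}-1\Big)\to\kappa\in(0,\infty).\tag{5.1}$$
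The second example above satisfies (5.1) when $\varepsilon_n\sim n^{\alpha-1}/\kappa$. For $F\in\mathscr C$ define
$$\mathcal E^\kappa(F)=\frac12\,\mathbb E\Big[\frac\alpha\kappa S(\partial_sF)^2+\sum_{i,j}Z_i(\delta_{ij}-Z_j)\,\partial_{z_i}F\,\partial_{z_j}F\Big].\tag{5.2}$$
For $\kappa=\alpha$, the second order part associated with this form is (1.2).

**Theorem 5.1.** *Assume (5.1), and let $h$ be bounded near $0$. The form (5.2) is closable in the space of square integrable functions of $Z$, and*
$$\big(K_n(nt/2)/n^\alpha,\ Z^{(n)}(nt/2)\big)_{t\ge0}\Longrightarrow(S_t,Z_t)_{t\ge0}$$
*in the Skorohod topology, with state space $[0,\infty)\times\overline\nabla_\infty$. The limit is the stationary, reversible Markov process associated with the closure of (5.2). It is ergodic and has continuous paths. For each $t$, $Z_t$ has the Gibbs-type law and $S_t$ is almost surely its α-diversity. The process $(S_t)$ alone is not Markov.*

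*Proof.* For a family $\zeta=(\zeta_i)$, define $\bar\zeta$ and $\operatorname{var}(\zeta)$ as for fields, and put
$$Q(\zeta)=\frac12\,\mathbb E\Big[T^2\Big(\frac{\bar\zeta^2}{\alpha\kappa S}+\operatorname{var}(\zeta)\Big)\Big].$$
By (3.2), $\mathcal E^\kappa(F)=Q((\partial F/\partial J_i))$. On each compact range of $S$, $Q$ is comparable to $\mathbb E^0\sum_iJ_i\zeta_i^2$. The relation (3.4) is preserved under limits and gradients are unique, so the form is closable.

Choose $m=m_n=o(n)$ with $r(m)\to1$. Then $n^{\alpha-1}R(m)\to\kappa$. We verify Lemma 2.2 with $t_n=n/2$.

*Lower bound.* Let $u_n\rightharpoonup u$ be admissible, with $t_n\mathcal E_n(u_n)\to e<\infty$. Propositions 3.3 and 3.4 give
$$\big(\mathbb E^0[u\operatorname{div}V]\big)^2\le2e\,\mathbb E^0\Big[\frac{\alpha\kappa S\bar V^2+\operatorname{var}(V)}{h(S)}\Big].$$
Note that
$$\sum_iJ_iV_i\zeta_i=T\Big\{\bar V\bar\zeta+\sum_iZ_i(V_i-\bar V)(\zeta_i-\bar\zeta)\Big\}.$$
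By the Riesz theorem, $u$ therefore has a gradient $\zeta$ with $Q(\zeta)\le e$.

It remains to show that $u$ belongs to the domain of the closure. Let $\chi_l(s)=\chi(l^{-1}\log s)$, where $\chi\in C_c^\infty(\mathbb R)$ equals one near $0$. Since $\rho$ is bounded near $0$, we have $\mathbb E[S\chi_l'(S)^2]=O(1/l)$. As $u$ is bounded, Lemma 3.1(a) shows that $\chi_l(S)u\to u$ in $L^2$, with gradients converging in $Q$. By Lemma 3.1(c), each $\chi_l(S)u$ is a limit in the same sense of elements of $\mathscr C$. Hence $u$ is in the domain, and $\mathcal E^\kappa(u)=Q(\zeta)\le e$.

*Upper bound.* For $F\in\mathscr C$ put $F_n=F(Y_m,Z^{(n)})$, which converges to $F(S,Z)$ in $L^2$. For large $n$, up to a term that depends only on $\sigma$,
$$F_n(\sigma+b)=a_b+c_b.$$
Here $a_b$ is the change due to the first argument of $F$, and it vanishes unless $|b|<m$. The term $c_b=n^{-1}\partial_{z_b}F+O(n^{-2})$ vanishes unless $|b|\ge\eta n$, for some $\eta>0$ depending on $F$.

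As in Proposition 4.2(b), the contribution of $a$ to $t_n\mathcal E_n(F_n)$ has upper limit at most $\frac\alpha{2\kappa}\mathbb E[S(\partial_sF)^2]$. The contribution of $c$ is at most $\frac12r(n)$ times the expected variance of $nc_b$ under $(p_b)$. This converges to the second term of (5.2). The cross term involves only moves with a block smaller than $m$. On these the contribution of $c$ is at most $C\,\mathbb E\sum_{|b|<m}p_b\to0$, so the cross term vanishes in the limit. Thus $\limsup t_n\mathcal E_n(F_n)\le\mathcal E^\kappa(F)$.

*Conclusion.* Lemma 2.2 gives convergence of the finite-dimensional distributions to those of the stated Markov process. Since $\tau_n\sim(\kappa+1/\Gamma(2-\alpha))n$, Proposition 4.1 gives tightness of the first coordinate, with continuous limits.

For $\phi\in C_c^\infty(0,2)$, the statistic $\sum_i\phi(Z_i^{(n)})$ has jumps of size $O(1/n)$, which occur at rate $O(n^2)$ in rescaled time. The argument of Proposition 4.1 applies to it, with the moment bound $C_\ell(t^{1/2}+1/n)$. These statistics generate the topology of the compact space $\overline\nabla_\infty$, so the second coordinate is tight as well, with continuous limits.

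A bounded function of zero energy has gradient zero. By Lemma 3.1(b) it is a function of $S$, and the identity in the proof of Proposition 4.2(a) shows that it is constant. This gives ergodicity. The fixed-time law is that of $(S,Z)$ under $\mathbb P$.

Finally, $w=\kappa/(\kappa+1/\Gamma(2-\alpha))\in(0,1)$. By Proposition 4.3 the process $(S_t)$ is not constant, and by Theorem 4.1 it is not Markov. ∎

## Appendix

### Proof of Lemma 3.1

We use Mecke's formula and the chaos expansion; see Last and Penrose (2018), Chapters 4 and 18. Write $\zeta(x;J)$ for the component of $\zeta$ at the atom $x$ of the configuration $J+\delta_x$.

(a) Apply (3.4) to $V_i=\chi(T)e^{-\langle g,J\rangle}\phi(J_i)$, where $\chi,g,\phi\in C_c^\infty(0,\infty)$ and $g\ge0$. Put $\psi(x)=x^{-\alpha}e^{-g(x)}\phi(x)$, which is an arbitrary test function. Mecke's formula gives
$$\mathbb E^0\Big[e^{-\langle g,J\rangle}\int\Big\{u(J+\delta_x)\,\partial_x\big(\chi(T+x)\psi(x)\big)+\zeta(x;J)\,\chi(T+x)\psi(x)\Big\}dx\Big]=0.$$
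Laplace functionals determine finite signed measures, so the inner integral vanishes almost surely. Use countably many pairs $(\chi,\psi)$. We find that, for almost every $J$,
$$\partial_xu(J+\delta_x)=\zeta(x;J)\quad\text{in the sense of distributions.}\tag{A.1}$$
Conversely, (A.1) implies (3.4) by Mecke's formula. Uniqueness and the product rule follow.

(b) The law of $J+\delta_y$, for an independent absolutely continuous $y$, is absolutely continuous with respect to that of $J$. By (A.1), the two partial derivatives of $(x,y)\mapsto u(J+\delta_x+\delta_y)$ therefore coincide. So this function has the form $u_2(J,x+y)$ almost everywhere.

Let $X$ have a positive density on $(0,\infty)$, and let $X_\varepsilon$ have law $\nu$ conditioned on $(\varepsilon,2\varepsilon)$, with $J,X,X_\varepsilon$ independent. By continuity of translations, $u_2(J,X+X_\varepsilon)\to u_2(J,X)$ in $L^1$ as $\varepsilon\to0$. We also have
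$$u(J+\delta_X+\delta_{X_\varepsilon})\to u(J+\delta_X)\quad\text{in }L^1.$$
Indeed, $u(J+\delta_X)$ can be approximated in $L^2$ by functions of $X$ and of the atoms of $J$ above a fixed level, for which the claim is trivial. The approximation survives the addition of $X_\varepsilon$, because $J+\delta_{X_\varepsilon}$ has density $J(\varepsilon,2\varepsilon)/\nu(\varepsilon,2\varepsilon)$ with respect to $J$, and this is bounded in $L^2$. Hence
$$u(J+\delta_x+\delta_y)=u(J+\delta_{x+y})\quad\text{almost everywhere.}$$

Let $J^l$ consist of the atoms smaller than $1/l$, and let $T^l$ be their sum. The law of $J^l$ is absolutely continuous with respect to that of $J$. Merging the finitely many larger atoms one at a time gives, almost everywhere and for all $l$,
$$u(J+\delta_x)=u(J^l+\delta_{T+x-T^l}).$$
For fixed $t>0$, the variable $\limsup_lu(J^l+\delta_{t-T^l})$ is measurable with respect to the tail σ-field of $J$ at $0$. By Kolmogorov's zero-one law it equals a constant $v(t)$ almost surely. Fubini's theorem gives $u(J+\delta_x)=v(T+x)$ almost everywhere. By Mecke's formula, $u=v(T)$ almost surely.

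(c) By (A.1), $\zeta$ also vanishes outside a compact range of $S$, so $\mathbb E^0\sum_iJ_i\zeta_i^2<\infty$. Expand $u=\sum_k\mathcal I_k(u_k)$ in multiple Poisson integrals, where $k!\,u_k$ is the expected $k$-fold difference of $u$ under the addition of atoms. The kernel of order $k-1$ of $J\mapsto u(J+\delta_x)$ is then $u_{k-1}+k\,u_k(x,\cdot)$. Differentiating in $x$ and using the isometry, we get
$$\mathbb E^0\Big[u^2+\sum_iJ_i\zeta_i^2\Big]=\sum_kk!\int\big(u_k^2+k\,x_1(\partial_1u_k)^2\big)\,d\nu^{\otimes k}.\tag{A.2}$$
We may truncate this series and approximate each kernel separately.

A function $g$ of one variable with $\int(g^2+xg'^2)\,d\nu<\infty$ has a limit at $0$, which is zero because $\nu$ is infinite near $0$. Hardy's inequality gives
$$\int g^2x^{-2-\alpha}\,dx\le C\int g'^2x^{-\alpha}\,dx.$$
So smooth cutoffs at $0$ and at $\infty$ converge in this norm. Cut off in each variable, mollify and polarize. This shows that $u_k$ is approximated, in the norm appearing in (A.2), by linear combinations of kernels $\phi^{\otimes k}$ with $\phi\in C_c^\infty(0,\infty)$.

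Each $\mathcal I_k(\phi^{\otimes k})$ is a polynomial in the variables $\langle\phi^j,J\rangle$, $j\le k$. Thus $u$ is a limit of such polynomials in the norm (A.2). Multiply them by a fixed $\chi(T)$, where $\chi\in C_c^\infty(0,\infty)$ equals one on a neighborhood of the range of $T$ on which $u$ is nonzero. The products belong to $\mathscr C$ and converge as required. ∎

## References

Albeverio, S., Kondratiev, Yu. G. and Röckner, M. (1998). Analysis and geometry on configuration spaces. *J. Funct. Anal.* **154** 444–500.

Arbel, J. and Favaro, S. (2021). Approximating predictive probabilities of Gibbs-type priors. *Sankhyā A* **83** 496–519.

De Blasi, P., Favaro, S., Lijoi, A., Mena, R. H., Prünster, I. and Ruggiero, M. (2015). Are Gibbs-type priors the most natural generalization of the Dirichlet process? *IEEE Trans. Pattern Anal. Mach. Intell.* **37** 212–229.

Dubhashi, D. and Ranjan, D. (1998). Balls and bins: A study in negative dependence. *Random Structures Algorithms* **13** 99–124.

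Eisenbaum, N. and Kaspi, H. (1993). A necessary and sufficient condition for the Markov property of the local time process. *Ann. Probab.* **21** 1591–1598.

Ethier, S. N. and Kurtz, T. G. (1981). The infinitely-many-neutral-alleles diffusion model. *Adv. in Appl. Probab.* **13** 429–452.

Feng, S. and Sun, W. (2010). Some diffusion processes associated with two parameter Poisson–Dirichlet distribution and Dirichlet process. *Probab. Theory Related Fields* **148** 501–525.

Feng, S. and Sun, W. (2026). Dynamical models for the two-parameter Poisson–Dirichlet distribution and the Pitman–Yor process. arXiv:2606.08925.

Forman, N., Pal, S., Rizzolo, D. and Winkel, M. (2021). Diffusions on a space of interval partitions: Poisson–Dirichlet stationary distributions. *Ann. Probab.* **49** 793–831.

Forman, N., Pal, S., Rizzolo, D. and Winkel, M. (2023). Ranked masses in two-parameter Fleming–Viot diffusions. *Trans. Amer. Math. Soc.* **376** 1089–1111.

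Franco, T., Gonçalves, P. and Neumann, A. (2013). Hydrodynamical behavior of symmetric exclusion with slow bonds. *Ann. Inst. Henri Poincaré Probab. Stat.* **49** 402–427.

Gnedin, A. and Pitman, J. (2006). Exchangeable Gibbs partitions and Stirling triangles. *J. Math. Sci.* **138** 5674–5685.

Lambert, A. and Simatos, F. (2015). Asymptotic behavior of local times of compound Poisson processes with drift in the infinite variance case. *J. Theoret. Probab.* **28** 41–91.

Lambert, A., Simatos, F. and Zwart, B. (2013). Scaling limits via excursion theory: Interplay between Crump–Mode–Jagers branching processes and processor-sharing queues. *Ann. Appl. Probab.* **23** 2357–2381.

Last, G. and Penrose, M. (2018). *Lectures on the Poisson Process.* Cambridge Univ. Press.

Lyons, T. J. and Zheng, W. A. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque* **157–158** 249–271.

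Mosco, U. (1994). Composite media and asymptotic Dirichlet forms. *J. Funct. Anal.* **123** 368–421.

Petrov, L. (2009). Two-parameter family of infinite-dimensional diffusions on the Kingman simplex. *Funct. Anal. Appl.* **43** 279–296.

Pitman, J. (2003). Poisson–Kingman partitions. In *Statistics and Science: A Festschrift for Terry Speed* 1–34. IMS.

Pitman, J. (2006). *Combinatorial Stochastic Processes.* Lecture Notes in Math. **1875**. Springer.

Ruggiero, M. (2014). Species dynamics in the two-parameter Poisson–Dirichlet diffusion model. *J. Appl. Probab.* **51** 174–190.

Ruggiero, M. and Sordello, M. (2018). Clustering dynamics in a class of normalised generalised gamma dependent priors. *Ann. Inst. Statist. Math.* **70** 83–98.

Ruggiero, M., Walker, S. G. and Favaro, S. (2013). Alpha-diversity processes and normalized inverse-Gaussian diffusions. *Ann. Appl. Probab.* **23** 386–425.

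Xu, W. (2021). Stochastic Volterra equations for the local times of spectrally positive stable processes. arXiv:2105.02349.
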